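\documentclass{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\Q}_p}
\newcommand{\fs}{\mathfrak{s}}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

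\title[Generic automorphisms of local absolute Galois groups]{Generic automorphisms of the absolute Galois groups of mixed-characteristic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be any finite extension of $\Q_p$, where $p$ is any prime. We prove that almost every automorphism $\alpha$ of the absolute Galois group $G_k$ has the following property: a $p$-adic representation and its pullback by $\alpha$ are both de Rham only if the representation is potentially ordinary. Thus a single automorphism destroys the de Rham property of all irreducible representations with two distinct Hodge-Tate weights at once. We show that the de Rham condition on the pullback cannot, in general, be weakened to the Hodge-Tate condition. We also prove that almost every tuple of outer automorphisms satisfies no nontrivial equation with coefficients in $\Out(G_k)$. In particular, generic conjugates of the field-theoretic subgroup $\Aut(k)$ generate their free product. These results strengthen the two main theorems of a paper of Kondo and remove their hypotheses on $p$ and $k$.
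\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a finite extension $k$ of $\Q_p$ of degree $d$, with absolute Galois group $G_k$. Automorphisms of the field $k$ give a finite subgroup
\[
\Aut(k)\subset\Out(G_k)
\]
[cf.\ \cite{H3}, Proposition 2.1], called the \emph{field-theoretic subgroup}. In contrast with the case of number fields, this inclusion is in general strict. Our subject is how much of the ring structure of $k$ survives a typical automorphism of $G_k$. The groups $\Aut(G_k)$ and $\Out(G_k)$ are profinite, and ``almost every'' will mean ``outside a countable union of closed sets of Haar measure zero''.

For a $p$-adic representation $V$ of $G_k$ and $\alpha\in\Aut(G_k)$, write $V^\alpha$ for the pullback of $V$ by $\alpha$. Hoshi, building on work of Mochizuki, showed that $p$-adic Hodge theory detects the field-theoretic subgroup.

\begin{thma}[\cite{H1}]
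The class of $\alpha$ belongs to $\Aut(k)$ if and only if $V^\alpha$ is Hodge-Tate for every Hodge-Tate representation $V$.
\end{thma}

This leads one to ask which representations lose their Hodge-theoretic properties under pullback. The example studied so far is the $d$-dimensional representation attached to a Lubin-Tate formal group, which is irreducible, abelian, and crystalline.

\begin{thma}[\cite{K1}, \cite{K2}]
Let $k/\Q_p$ be Galois, and let $V$ be a Lubin-Tate representation of $G_k$.
\begin{enumerate}
\item If $p$ is odd and $d$ is even, then $V^\alpha$ is not Hodge-Tate for some $\alpha$.
\item If $d>1$, and either $p$ is odd or $\sqrt{-1}\in k$, then $V^\alpha$ is not Hodge-Tate for almost every $\alpha$.
\end{enumerate}
\end{thma}

Part (1) is the first main theorem of Kondo's paper \cite{K1}; the case of abelian $k/\Q_p$ is due to Hoshi \cite{H4}, and a dyadic analogue to Nishio \cite{Ni}. Part (2) is Kondo's subsequent improvement \cite{K2}.

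Some representations remain de Rham for a simple reason. Call $V$ \emph{potentially ordinary} if it has a finite decreasing filtration $(F^n)_{n\in\Z}$ by subrepresentations, running from $V$ to $0$, such that an open subgroup of inertia acts on $F^n/F^{n+1}$ by the $n$-th power of the cyclotomic character. Such a representation is de Rham, and the condition is preserved by every automorphism of $G_k$. Our first main theorem says that, for a generic automorphism, there are no other examples.

\begin{thma}\label{C}
Let $p$ and $k$ be arbitrary. For almost every $\alpha\in\Aut(G_k)$, the following assertions hold simultaneously for all $p$-adic representations $V$ of $G_k$.
\begin{enumerate}
\item Both $V$ and $V^\alpha$ are de Rham if and only if $V$ is potentially ordinary.
\item If $V$ is irreducible, potentially abelian, and Hodge-Tate with at least two distinct weights, then $V^\alpha$ is not Hodge-Tate.
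\end{enumerate}
\end{thma}

A Lubin-Tate representation has two distinct weights whenever $d>1$, so part (2) extends Theorem B to every $k\neq\Q_p$. The main point, however, is the order of the quantifiers in part (1): the automorphism is chosen before the representation. Irreducible crystalline representations move in uncountable families, even up to twist, so (1) cannot be obtained by discarding a null set for each $V$. In fact, the uniform statement becomes false if the condition on $V^\alpha$ is weakened to that of Theorem B.

\begin{thma}\label{D}
Let $k=\Q_p$ with $p$ odd. For almost every $\alpha\in\Aut(G_k)$, there are infinitely many pairwise non-isomorphic irreducible crystalline representations $V$ of dimension three, with weights $-1,0,1$, such that $V^\alpha$ is Hodge-Tate.
\end{thma}

We turn to the position of $\Aut(k)$ inside $\Out(G_k)$. A functorial reconstruction of this subgroup from $G_k$ would force it to be normal. The second main theorem of \cite{K1}, which extends results of Hoshi \cite{H2} and Hoshi-Nishio \cite{HN}, rules this out in many cases.

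\begin{thma}[\cite{K1}]
If $p$ is odd and $k/\Q_p$ is Galois of degree $d>1$, then $\Aut(k)$ has infinitely many conjugates in $\Out(G_k)$.
\end{thma}

Nishio \cite{Ni} treated abelian extensions of $\Q_2$ containing $\sqrt{-1}$, and joint work of Kondo and Tsujimura on non-Galois fields is announced in \cite{K1}. Our second main theorem shows that generic conjugates satisfy no relations at all beyond those holding in each of them.

\begin{thma}\label{F}
Let $p$ and $k$ be arbitrary, let $n\geq1$, and let $F_n$ be the free group on $x_1,\dots,x_n$.
\begin{enumerate}
\item For each $w\neq1$ in the abstract free product $\Out(G_k)*F_n$, the solutions of $w(\alpha_1,\dots,\alpha_n)=1$ form a closed subset of $\Out(G_k)^n$ of measure zero.
\item For almost every $(\alpha_1,\dots,\alpha_n)$, the subgroups $\alpha_i\Aut(k)\alpha_i^{-1}$ generate their free product in $\Out(G_k)$.
\item If $\Aut(k)\neq1$, then $\Aut(k)$ has $2^{\aleph_0}$ conjugates in $\Out(G_k)$.
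\end{enumerate}
\end{thma}

Let us outline the proofs. The automorphisms in \cite{K1} and \cite{K2} come from explicit presentations of $G_k$, such as that of \cite{JW}. In \S1 we use local duality instead: two surjections from $G_k$ onto the same group differ by an automorphism if they have the same tame and cyclotomic parts and the same fundamental class. This tool is modelled on the classification of quotients of surface groups by a class in $H_2$ [cf.\ \cite{DT}]. Counting quotients together with such a class is an idea used for $3$-manifolds in \cite{SW}, and the characterization of $G_k$ by duality already underlies \cite{JW}.

Theorem \ref{C} is proved in \S2 by a dimension count. Among representations with a given semisimple $p$-adic Lie group as image, taken up to conjugacy, the orbits of $\Aut(G_k)$ are open. The de Rham locus has less than half the dimension, by the theorems of Kisin \cite{Ki1} and Bellovin-Gee \cite{BG}. Hence this locus misses almost all of its translates. Theorem \ref{F} is proved in \S3 from the action on the abelianizations of open subgroups, an analogue of the representations of automorphism groups of free groups studied in \cite{GL}.

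\setcounter{section}{-1}
\section{Notational conventions}

\noindent{\bf Profinite groups.}
Homomorphisms and cochains are continuous. A subset of a profinite group is \emph{negligible} if it lies in a countable union of closed sets of Haar measure zero. We use Fubini's theorem in the following form. Let $S$ be a closed subset and $A$ a closed subgroup. If $\{a\in A:\beta a\in S\}$ is null in $A$ for every $\beta$, then $S$ is null. The same holds with $a\beta$ in place of $\beta a$.

\medskip\noindent{\bf Mixed-characteristic local fields.}
Put $G=G_k$ and $\mu=\mu_{p^\infty}$. We write $P\subset I\subset G$ for the wild inertia and inertia subgroups, $\chi\colon G\to\Z_p^\times$ for the cyclotomic character, and
\[
T=G/P,\qquad N=P\cap\Ker\chi,\qquad \Gamma=G/N\subset T\times\Z_p^\times .
\]
The group $N$ is pro-$p$, and $\Gamma$ is solvable. The group $T$ is an extension of $\widehat{\Z}$ by a group of order prime to $p$, so its $p$-cohomological dimension is $1$.

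The group $G$ is topologically finitely generated [\cite{NSW}, Theorem 7.4.1]. Hence its surjective endomorphisms are bijective, its characteristic open subgroups are cofinal, and $\Aut(G)$ is profinite. Every automorphism of $G$ preserves $\chi$ and $I$ [\cite{Mo}, \S1], hence also $P$ and $N$. We write $\inv\colon H^2(G,\mu)\xrightarrow{\sim}\Q_p/\Z_p$ for the invariant map. We freely use local duality and the local Euler characteristic formula [\cite{NSW}, Theorems 7.2.6, 7.3.1].

\medskip\noindent{\bf Abelianizations.}
Let $G_K\subset G$ be a characteristic open subgroup, and put $\Delta_K=\Gal(K/k)$. Let $\Lambda_K$ be the maximal torsion-free abelian pro-$p$ quotient of $G_K$, and put $W_K=\Lambda_K\otimes_{\Z_p}\Q_p$. Let $W_K^0\subset W_K^1\subset W_K$ be the spans of the images of $N\cap G_K$ and $I\cap G_K$. The group $\Aut(G)$ acts on these three spaces, and inner automorphisms act through $\Delta_K$. Local class field theory, the logarithm, and the normal basis theorem give $\Delta_K$-isomorphisms
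\[
W_K^1\cong K,\qquad W_K^0\cong\Ker(\Tr_{K/\Q_p}),\qquad W_K\cong\Q_p[\Delta_K]^d\oplus\Q_p ,
\]
and $\Delta_K$ acts trivially on $W_K/W_K^0$.

\medskip\noindent{\bf Representations.}
A $p$-adic representation is continuous and finite-dimensional over $\Q_p$. It is \emph{potentially abelian} if its image has an abelian open subgroup. The character $\chi$ has weight $1$. We use the following facts.
\begin{itemize}
\item De Rham is equivalent to potentially semistable [\cite{Be}, Th\'eor\`eme 0.7].
\item Ordinary representations are semistable \cite{PR}. Hence potentially ordinary representations are de Rham.
\item If $V$ is Hodge-Tate with the single weight $n$, then an open subgroup of $I$ acts on $V$ by $\chi^n$. A representation is Hodge-Tate if and only if its Sen operator is semisimple with integer eigenvalues \cite{Sen1}.
\end{itemize}

\section{A construction of automorphisms by means of local duality}

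This section supplies the automorphisms used in the rest of the paper. No restriction is placed on $p$ or $k$.

\begin{dfn}
A \emph{$\Gamma$-group} is a profinite group $Q$ equipped with a surjection $Q\to\Gamma$ whose kernel is pro-$p$. It acts on $\mu$ through $\Gamma$. The \emph{fundamental class} of a homomorphism $\pi\colon G\to Q$ over $\Gamma$ is
\[
[\pi]=\inv\circ\pi^*\colon H^2(Q,\mu)\longrightarrow\Q_p/\Z_p .
\]
\end{dfn}

\begin{lem}\label{step}
Let $E\to Q$ be a surjection of $\Gamma$-groups whose kernel $M$ is a finite simple $\F_p[Q]$-module. Let $\pi_1,\pi_2\colon G\to Q$ be surjections over $\Gamma$ with $[\pi_1]=[\pi_2]$. For every surjective lift $f_1\colon G\to E$ of $\pi_1$, there is a surjective lift $f_2\colon G\to E$ of $\pi_2$ with $[f_1]=[f_2]$.
\end{lem}

\begin{proof}
The kernel of $Q\to T$ is a normal pro-$p$ subgroup, so it acts trivially on $M$. Thus $\pi_1$ and $\pi_2$ define the same $G$-module structure on $M$. Let $L_i$ be the finite set of all homomorphisms $G\to E$ lifting $\pi_i$. It is either empty or a torsor under $Z^1(G,M)$.

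Let $\xi\in H^2(Q,M)$ be the class of $E$. Since $L_1\neq\emptyset$, we have $\pi_1^*\xi=0$. For $\varphi\in\Hom_G(M,\mu)=\Hom_Q(M,\mu)$, it follows that
\[
\inv(\varphi_*\pi_2^*\xi)=[\pi_2](\varphi_*\xi)=[\pi_1](\varphi_*\xi)=0.
\]
By duality, $\pi_2^*\xi=0$. Hence $|L_1|=|L_2|$.

Fix an injective character $e\colon\Q_p/\Z_p\to\mathbb{C}^\times$. For $\eta\in H^2(E,\mu)$, put
\[
S_i(\eta)=\sum_{f\in L_i}e([f](\eta)).
\]
We claim that $S_1(\eta)=S_2(\eta)$. Represent $\eta$ by an extension $\widetilde E$ of $E$ by $C=\mu_{p^a}$, with $a\geq1$. The inverse image $H\subset\widetilde E$ of $M$ is a central extension of $M$ by $C$. Its commutator pairing $b\colon\bigwedge^2M\to\mu_p$ is $Q$-equivariant, so it is zero or nondegenerate. The map $\Ext^1_\Z(M,\mu_{p^a})\to\Ext^1_\Z(M,\mu_{p^{a+1}})$ is zero. Therefore two central extensions with the same commutator pairing become isomorphic when $a$ is increased by one.

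\smallskip
\emph{Case 1: $b=0$.} After increasing $a$, the sequence of $Q$-modules $0\to C\to H\to M\to0$ splits as a sequence of abelian groups. Let $y\in H^1(Q,\Hom(M,C))$ be its class.

If $y=0$, then $M$ lifts to a normal subgroup of $\widetilde E$. So $\eta$ is inflated from some $\eta_1\in H^2(Q,\mu)$, and $S_i(\eta)=|L_i|\,e([\pi_i](\eta_1))$ is independent of $i$.

Suppose that $y\neq0$. Then $\pi_i^*y\neq0$, since inflation is injective on $H^1$. Let $f\in L_i$ and $c\in Z^1(G,M)$, and lift them to continuous maps $\tilde f\colon G\to\widetilde E$ and $\tilde c\colon G\to H$. The factor sets of $\tilde c\tilde f$ and $\tilde f$ differ by the coboundary of $\tilde c$. Thus, with a fixed sign,
\[
[cf](\eta)-[f](\eta)=\pm\inv(\pi_i^*y\cup c).
\]
By duality, the right-hand side is a nonzero additive function of $c$. Hence $S_1(\eta)=S_2(\eta)=0$.

\smallskip
\emph{Case 2: $b$ is nondegenerate.} The $T$-module $M'=\Hom(M,\mu_p)$ is simple of dimension at least two, so $(M')^T=0$. The group $H^1(T,M')=H^1(\widehat\Z,(M')^{I/P})$ has the same order as $(M')^T$, so it vanishes. The exact sequence of $T$-modules
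\[
0\to M'\to H^2(M,\mu_p)\to\Hom(\textstyle\bigwedge^2M,\mu_p)\to0
\]
now shows that $b$ comes from a $T$-invariant class in $H^2(M,\mu_p)$. Since $T$ has $p$-cohomological dimension $1$, the Hochschild-Serre spectral sequence extends this class to some $\eta_0\in H^2(M\rtimes T,\mu_p)$.

Let $\widetilde E_0$ be the extension of $M\rtimes Q$ by $C$ induced by $\eta_0$. After increasing $a$, we may identify the inverse image of $M$ in $\widetilde E_0$ with $H$, as an extension of $M$ by $C$. So $\widetilde E$ and $\widetilde E_0$ are both extensions of $Q$ by $H$, and they induce the same actions on $C$ and $M$.

Since $b$ is nondegenerate, $C$ is the center of $H$, and every automorphism of $H$ that is trivial on $C$ and $M$ is inner: such automorphisms form the group $\Hom(M,C)$, which $b$ identifies with $M$. We may therefore choose continuous sections $s\colon Q\to\widetilde E$ and $s_0\colon Q\to\widetilde E_0$ that induce the same automorphisms of $H$. Their factor sets differ by a $C$-valued $2$-cocycle of $Q$, with class $\eta_1\in H^2(Q,\mu)$. The bijection $hs(q)\mapsto hs_0(q)$ induces an isomorphism $E\cong M\rtimes Q$ over $Q$, under which $\eta$ is the sum of the classes induced by $\eta_0$ and $\eta_1$. If $t\colon G\to T$ denotes the projection, we obtain
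\[
S_i(\eta)=e([\pi_i](\eta_1))\sum_{c\in Z^1(G,M)}e\bigl(\inv((c,t)^*\eta_0)\bigr).
\]
This is independent of $i$, and the claim is proved.

\smallskip
By linear independence of the characters of $H^2(E,\mu)$, the multisets $\{[f]\}_{f\in L_1}$ and $\{[f]\}_{f\in L_2}$ coincide. Since $M$ is simple, the non-surjective members of $L_i$ are exactly the maps $s\circ\pi_i$, where $s$ runs over the homomorphic sections of $E\to Q$. Distinct sections give distinct maps, and $[s\circ\pi_1]=[s\circ\pi_2]$. Removing these members, we see that the surjective lifts of $\pi_1$ and of $\pi_2$ have the same multiset of fundamental classes.
\end{proof}

\begin{prop}\label{lift}
Let $\pi_1,\pi_2\colon G\to Q$ be surjections over $\Gamma$ onto a $\Gamma$-group. If $[\pi_1]=[\pi_2]$, then $\pi_2=\pi_1\circ\alpha$ for some $\alpha\in\Aut(G)$.
\end{prop}

\begin{proof}
The group $N_0=\Ker\pi_1$ lies in $N$, so it is pro-$p$. Choose closed normal subgroups $N_0\supset N_1\supset\cdots$ of $G$, with trivial intersection, whose successive quotients are finite simple $\F_p[G]$-modules. Identify $Q$ with $G/N_0$ by $\pi_1$. Starting from $\pi_2$, Lemma \ref{step} produces compatible surjections $G\to G/N_j$, each with the same fundamental class as the natural projection. Their limit is a surjection $\alpha\colon G\to G$ with $\pi_1\circ\alpha=\pi_2$, and a surjective endomorphism of $G$ is bijective.
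\end{proof}

\begin{prop}\label{open}
Let $\rho\colon G\to Q$ be a surjection onto a compact $p$-adic Lie group with reductive Lie algebra, and put $B=\rho(N)$. There is an open subgroup $B_0\subset B$ with the following property. If $\rho'\colon G\to Q$ is a homomorphism such that $\rho'(g)\rho(g)^{-1}\in B_0$ for all $g\in G$, then $\rho'=\rho\circ\alpha$ for some $\alpha\in\Aut(G)$.
\end{prop}

\begin{proof}
Let $\pi\colon G\to Q^+$ be the surjection onto the image of $G$ in $Q\times\Gamma$. Then $Q^+$ is a $\Gamma$-group, and the kernel of $Q^+\to\Gamma$ is $B$.

We first show that $H^2(Q^+,\mu)$ is finite. Let $\nu\colon G\to\Z_p$ be an unramified surjection, and let $Q'$ be the image of $(\rho,\chi,\nu)$. The kernel of $Q^+\to Q'$ embeds in $\Ker(\nu\colon T\to\Z_p)$, which has order prime to $p$. Hence $H^2(Q^+,\mu)=H^2(Q',\mu)$.

The Lie algebra of $Q'$ is a subalgebra of $\Lie Q\oplus\Q_p^2$ that surjects onto $\Lie Q$, so it is reductive. The differential of $\chi$ is nonzero, hence nonzero on the center. So some open subgroup $U\subset Q'$ has a central element $c$ with $\chi(c)\neq1$. This element acts on $H^2(U,\mu)$ both trivially and by $\chi(c)$. Thus $H^2(U,\mu)$ is killed by $\chi(c)-1$, and by corestriction $H^2(Q',\mu)$ is killed by some $p^a$. It is therefore a quotient of $H^2(Q',\mu_{p^a})$. The latter group is finite because $Q'$ is a compact $p$-adic Lie group \cite{Lz}.

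The group $B$ is a finitely generated pro-$p$ group. Its Frattini series consists of open characteristic subgroups with trivial intersection. Choose a term $B_0$ of this series, contained in the Frattini subgroup $\Phi(B)$, such that $H^2(Q^+/B_0,\mu)\to H^2(Q^+,\mu)$ is surjective.

Given $\rho'$ as in the statement, the map $\pi'\colon g\mapsto(\rho'(g),gN)$ takes values in $Q^+$ and agrees with $\pi$ modulo $B_0$. Hence $[\pi']=[\pi]$. Moreover, $\pi'(N)\subset B$ surjects onto $B/\Phi(B)$, so $\pi'(N)=B$ and $\pi'$ is surjective. Now apply Proposition \ref{lift}.
\end{proof}

\begin{lem}\label{linear}
Let $G_K\subset G$ be a characteristic open subgroup. Let $\rho_0\colon G\to Q_0$ be a surjection onto a compact $p$-adic Lie group with semisimple Lie algebra $\fs$, where $Q_0=1$ is allowed. For every sufficiently small $u\in\Hom_{\Delta_K}(W_K,W_K^0)$, there is $\alpha\in\Aut(G)$ that satisfies $\rho_0\circ\alpha=\rho_0$, acts trivially on $\Delta_K$, and acts on $W_K$ as $1+u$.
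\end{lem}

\begin{proof}
Let $\rho_1\colon G\to Q_1$ be the quotient by $\Ker(G_K\to\Lambda_K)$. It is an extension of $\Delta_K$ by $\Lambda_K$. The image $Q$ of $\rho=(\rho_1,\rho_0)$ has Lie algebra $W_K\oplus\fs$, because $\fs$ is perfect and $W_K$ is abelian. Since $Q/\rho(N)$ is solvable, $\Lie\rho(N)$ contains $\fs$, and so it equals $W_K^0\oplus\fs$. Hence the group $B_0$ of Proposition \ref{open} contains $\Lambda'\times\{1\}$ for some lattice $\Lambda'$ in $W_K^0$.

As $H^2(\Delta_K,W_K)=0$, the inclusion $\Lambda_K\to W_K$ extends to a $1$-cocycle $z\colon Q_1\to W_K$. Its image is compact, so $u\circ z$ takes values in $\Lambda'$ for small $u$. Apply Proposition \ref{open} to the homomorphism
\[
\rho'(g)=\bigl(u(z(\rho_1(g)))\cdot\rho_1(g),\ \rho_0(g)\bigr).\qedhere
\]
\end{proof}

\section{Representations that remain de Rham under a generic automorphism}

Here we prove Theorems \ref{C} and \ref{D}. We first reduce to irreducible representations, and then treat the potentially abelian ones and the others separately.

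\begin{lem}\label{ord}
A de Rham representation is potentially ordinary if each of its irreducible constituents has a single Hodge-Tate weight.
\end{lem}

\begin{proof}
Let $U$ be a representation on which inertia acts through a finite quotient, and let $n<0$. We claim that $H^1_g(G,U(n))=0$. Restriction to an open subgroup is injective on $H^1$, so we may assume that $U$ is unramified. For de Rham $V$, Proposition 3.8 and Corollary 3.8.4 of \cite{BK} give the equality of $\Q_p$-dimensions
\[
\dim H^1_g(G,V)=\dim D_{\mathrm{dR}}(V)/\mathrm{Fil}^0+\dim V^G+\dim D_{\mathrm{cris}}(V^*(1))^{\varphi=1}.
\]
For $V=U(n)$, the first two terms vanish because $n<0$. The third vanishes because $\varphi$ has slope $n-1\neq0$. This proves the claim.

Take a composition series of the given representation, with weights $n_1,n_2,\dots$ listed from the bottom. If $n_i<n_{i+1}$, the claim shows that the corresponding subquotient of length two splits, so the two constituents can be interchanged. We may thus arrange that $n_1\geq n_2\geq\cdots$. Grouping equal weights gives a filtration $(F^n)$ such that $F^n/F^{n+1}$ is Hodge-Tate with the single weight $n$. Sen's theorem, recalled in \S0, finishes the proof.
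\end{proof}

The next proof translates the Hodge-Tate condition into linear algebra on the additive group, as \cite{K2} does for Lubin-Tate characters.

\begin{prop}\label{abelian}
For almost every $\alpha$, the following holds. If $V$ is irreducible and potentially abelian, and both $V$ and $V^\alpha$ are Hodge-Tate, then $V$ has a single weight.
\end{prop}

\begin{proof}
For a characteristic open subgroup $G_K$, let $\mathcal L_K$ be the countable set of linear maps $W_K^1=K\to\Qb$ of the form $\sum n_\sigma\sigma$. Here $n_\sigma\in\Z$, and $\sigma$ runs over the $\Q_p$-embeddings of $K$.

Let $\ell\in\mathcal L_K$ be nonzero on $W_K^0$. Apply Lemma \ref{linear} to the small multiples of a $\Delta_K$-equivariant projector $W_K\to W_K^0$. It shows that the orbit of $\ell$ under $\Aut(G)$ is infinite, so the stabilizer of $\ell$ is closed and null. The set $\{\alpha:\ell\circ\alpha\in\mathcal L_K\}$ is a countable union of cosets of this stabilizer, hence negligible. Let $\alpha$ avoid these sets for all the countably many pairs $(K,\ell)$.

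Given $V$, choose $G_K$ with abelian image. The restriction of $V$ to $G_K$ is semisimple, so over $\Qb$ it is a sum of characters $\psi$. Each $\log\psi$ defines a linear map $\ell_\psi\colon W_K^1\to\Qb$. By Tate's theorem, a semisimple abelian Hodge-Tate representation is locally algebraic [\cite{S1}, Chapter III, \S1.2 and Appendix]. Applied to $V$ and $V^\alpha$, this says that $\ell_\psi$ and $\ell_\psi\circ\alpha$ lie in $\mathcal L_K$.

By the choice of $\alpha$, each $\ell_\psi$ vanishes on $W_K^0=\Ker\Tr_{K/\Q_p}$, so it is an integer multiple of the trace. Thus each $\psi$ agrees with an integral power of $\chi$ on an open subgroup of $I$. Consequently $V=\bigoplus_nV_n$, where $V_n$ consists of the vectors on which some open subgroup of $I$ acts by $\chi^n$. Each $V_n$ is $G$-stable, so only one is nonzero.
\end{proof}

Now fix a semisimple Lie algebra $\fs$ over $\Q_p$ of dimension $r>0$ and a compact open subgroup $Q\subset\Aut(\fs)$. Let $Y$ be the set of surjective homomorphisms $G\to Q$. Call $\rho\in Y$ de Rham if the resulting representation on $\fs$ is so. The group $\Aut(G)$ acts on $Y$ by composition, $Q$ acts by conjugation, and the two actions commute.

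Choose a basis of a $Q$-stable lattice in $\fs$, and $m$ topological generators of $G$. Evaluation on the generators embeds $Y$ in $\mathrm M_r(\Z_p)^m$. It is compact, because surjectivity can be tested modulo the Frattini subgroup of $Q$, which is open. For $S\subset Y$, write $S_n$ for the image of $S$ modulo $p^n$. Both actions descend to $Y_n$. Put
\[
\delta=d(r-1)/2 .
\]

\begin{lem}\label{lower}
There is $c>0$ such that, for all $n\geq1$:
\begin{enumerate}
\item every $\Aut(G)$-orbit $S\subset Y$ satisfies $|S_n|\geq c\,p^{n(r+dr)}$;
\item every $Q$-conjugacy class $S\subset Y$ satisfies $|S_n|\geq c\,p^{nr}$.
\end{enumerate}
\end{lem}

\begin{proof}
A nonempty analytic submanifold of dimension $j$ has at least a constant times $p^{nj}$ residues modulo $p^n$, since its projection to some $j$ coordinates contains a ball.

(1) Let $\rho\in Y$. The group $Q/\rho(N)$ is solvable and $\Lie Q=\fs$ is semisimple, so $\rho(N)$ is open in $Q$. By Proposition \ref{open}, the orbits in $Y$ are open. By compactness, they are finite in number. It remains to show that $Y$ is a submanifold of dimension $r+dr$ near $\rho$.

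Consider the rigid generic fiber of the universal framed deformation ring of $\rho\bmod p\colon G\to\GL_r(\F_p)$. Evaluation on the generators makes it a closed analytic subspace of an open polydisc in $\mathrm M_r^m$. Let $\mathfrak X$ be the closed subspace on which the $m$ matrices preserve the Lie bracket. Near $\rho$, we have $\mathfrak X(\Q_p)=Y$. The completed local ring of $\mathfrak X$ at $\rho$ pro-represents the lifts of $\rho$ to $\Aut_A(\fs\otimes A)$, for Artin local $\Q_p$-algebras $A$ with residue field $\Q_p$ [cf.\ \cite{Ki2}, Lemma 2.3.3, Proposition 2.3.5].

The algebraic group $\Aut(\fs)$ is smooth with Lie algebra $\fs$. So this lifting problem has tangent space $Z^1(G,\fs)$ and obstructions in $H^2(G,\fs)$. Since $\rho(N)$ is open and $\chi(N)=1$, both $H^0(G,\fs)$ and $H^0(G,\fs^*(1))$ vanish. By duality, $H^2(G,\fs)=0$, and the Euler characteristic formula gives $\dim H^1(G,\fs)=dr$. Thus $\mathfrak X$ is smooth at $\rho$, of dimension $r+dr$.

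(2) Let $\overline Q$ be the image of $Q$ modulo $p^n$. Since the members of $Y$ are surjective, $|S_n|$ is the index of the center of $\overline Q$, which does not depend on $S$. The map $x\mapsto x\rho x^{-1}$ is an immersion because $\fs^Q=0$. So $S$ contains a submanifold of dimension $r$.
\end{proof}

\begin{lem}\label{upper}
The de Rham members of $Y$ are covered by countably many compact, $Q$-stable subsets $Z\subset Y$, each of which satisfies $|Z_n|=O(p^{n(r+\delta)})$.
\end{lem}

\begin{proof}
Let $\mathbf H$ be the semidirect product of the split adjoint group over $\Z_p$ of the same type as $\fs$ with its group of diagram automorphisms. It is smooth, with reductive identity component $\mathbf H^\circ$ and trivial center. Over a finite extension $F/\Q_p$, we have $\Aut(\fs)_F\cong\mathbf H_F$.

We may arrange that $Q\subset\mathbf H(\mathcal O_F)$, by the following standard argument [cf.\ \cite{La}, Lemma 2.4]. The compact group $Q$ fixes the barycenter of a facet in the building of $\mathbf H^\circ(F)$. After enlarging $F$, this point is a hyperspecial vertex. As $\mathbf H^\circ$ is adjoint, the vertex is conjugate to the standard one, whose stabilizer in $\mathbf H(F)$ is $\mathbf H(\mathcal O_F)$.

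We use the following theorem of Bellovin and Gee [\cite{BG}, Theorem A and \S3], which allows disconnected groups. Fix an $\mathbf H$-valued residual representation $\bar\rho$, an inertial type $\tau$, and a $p$-adic Hodge type $\mathbf v$, enlarging $F$ as needed. The potentially semistable lifts of $\bar\rho$ of type $(\tau,\mathbf v)$ are the points of a quotient $R$ of the framed deformation ring. If $R[1/p]\neq0$, its dimension is
\[
\dim\mathbf H_F+\dim\bigl((\mathrm{Res}_{F\otimes k/F}\mathbf H)/P_{\mathbf v}\bigr),
\]
where $P_{\mathbf v}$ is a parabolic subgroup. The flag variety of $\mathbf H^\circ$ has dimension $(r-\operatorname{rank}\fs)/2\leq(r-1)/2$. Hence $\dim R[1/p]\leq r+\delta$.

There are countably many triples $(\bar\rho,\tau,\mathbf v)$. For each, let $Z\subset Y$ be the set of lifts of $\bar\rho$ that define points of $R$. These sets are compact and cover the de Rham members of $Y$.

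We now bound $|Z_n|$. Evaluation on the generators identifies the rigid generic fiber of $R$ with a closed analytic subspace of a residue polydisc of $\mathbf H_F^m$, hence with a locally closed analytic subspace of $\mathrm M_r^m$ over $F$. So, near each of its points, $Z$ lies in the zero set of an ideal $\mathfrak a$ of convergent power series over $F$ whose quotient has dimension at most $r+\delta$. Expand the members of $\mathfrak a$ in a $\Q_p$-basis of $F$. Their components generate an ideal over $\Q_p$ with the same $\Q_p$-rational zeros, and the extension of this ideal to $F$ contains $\mathfrak a$. Thus $Z$ is locally contained in a $\Q_p$-analytic subset of dimension at most $r+\delta$.

A closed analytic subset of dimension at most $j$ in a $p$-adic ball has $O(p^{nj})$ residues modulo $p^n$ [\cite{S2}, \S3, Th\'eor\`eme 8]. Since $Z$ is compact, the required bound follows. Finally, $Z$ is stable under the open subgroup of $Q$ that reduces to the identity in $\mathbf H$. Replacing $Z$ by the union of its finitely many $Q$-conjugates makes it $Q$-stable and preserves the bound.
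\end{proof}

\begin{prop}\label{semisimple}
For almost every $\alpha$, there is no $\rho\in Y$ such that both $\rho$ and $\rho\circ\alpha$ are de Rham.
\end{prop}

\begin{proof}
Let $Z$ and $Z'$ be two of the sets in Lemma \ref{upper}. By compactness,
\[
\Sigma=\{\alpha\in\Aut(G):\rho\circ\alpha\in Z'\text{ for some }\rho\in Z\}
\]
is closed. It suffices to show that $\Sigma$ is null.

Fix $n$, and choose representatives for the $Q$-conjugacy classes in $Z_n$. By Lemma \ref{lower}(2), there are at most $|Z_n|/(c\,p^{nr})$ of them. Since $Z'_n$ is $Q$-stable, each $\alpha\in\Sigma$ carries one of these representatives into $Z'_n$. The image of a fixed representative under a random $\alpha$ is uniformly distributed on its orbit in $Y_n$. By Lemma \ref{lower}(1), the measure of $\Sigma$ is therefore at most
\[
\frac{|Z_n|}{c\,p^{nr}}\cdot\frac{|Z'_n|}{c\,p^{n(r+dr)}}
=O\bigl(p^{n(2\delta-dr)}\bigr)=O(p^{-nd}).
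\]
This tends to zero as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
There are countably many semisimple Lie algebras over $\Q_p$ up to isomorphism, since each has finitely many forms [\cite{S3}, Chapter III, \S4]. Each $\Aut(\fs)$ is second countable, so it has countably many compact open subgroups. Hence almost every $\alpha$ satisfies the conclusion of Proposition \ref{abelian} and, for all pairs $(\fs,Q)$, that of Proposition \ref{semisimple}. Fix such an $\alpha$. Assertion (2) is then Proposition \ref{abelian}.

If $V$ is potentially ordinary, so is $V^\alpha$, because $\alpha$ preserves $I$ and $\chi$. Both are then de Rham.

Conversely, suppose that $V$ and $V^\alpha$ are de Rham. Let $U$ be an irreducible constituent of $V$, so that $U$ and $U^\alpha$ are de Rham. The Lie algebra $\mathfrak q\subset\End(U)$ of the image of $G$ acts semisimply on $U$, so it is reductive. Suppose that $\fs=[\mathfrak q,\mathfrak q]$ is nonzero. Then $\fs$ is a subrepresentation of $\End(U)$, so $\fs$ and $\fs^\alpha$ are de Rham. The image $Q$ of $G\to\Aut(\fs)$ is open, because all derivations of $\fs$ are inner. This contradicts Proposition \ref{semisimple}.

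Hence $\mathfrak q$ is abelian, that is, $U$ is potentially abelian. By Proposition \ref{abelian}, $U$ has a single weight. By Lemma \ref{ord}, $V$ is potentially ordinary.
\end{proof}

\begin{rem}
The same $\alpha$ works over all finite extensions of $k$. Let $V$ be a representation of an open subgroup $G_K$, and suppose that $V$ and its pullback to $\alpha^{-1}(G_K)$ are de Rham. Theorem \ref{C} applies to the representation of $G$ induced from $V$. As $V$ is a summand of its restriction to $G_K$, we see that $V$ is potentially ordinary.
\end{rem}

\begin{proof}[Proof of Theorem \ref{D}]
Berger, Li, and Zhu \cite{BLZ} construct a representation $G\to\GL_2(\Z_p[[X]])$ with the following property. Its specialization $U_a$ at $a\in p\Z_p$ is absolutely irreducible and crystalline, and $D_{\mathrm{cris}}(U_a)$ has a basis $e_1,e_2$ with
\[
\varphi(e_1)=pe_2,\qquad\varphi(e_2)=-e_1+ae_2,\qquad\mathrm{Fil}^1=\Q_pe_1,
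\]
the jumps of the filtration being $0$ and $1$. Let $V_a$ be the space of trace-zero endomorphisms of $U_a$. It is crystalline with weights $-1,0,1$.

The image of $G$ in $\Aut(V_a)$ is infinite and acts semisimply. Its Lie algebra is therefore $\mathfrak{sl}_2$ or a Cartan subalgebra. In the second case, $G$ acts on this line by a nontrivial quadratic character $\omega$, and $U_a\cong U_a\otimes\omega$. The character $\omega$ is crystalline, hence unramified, and comparing traces of $\varphi$ gives $a=-a$. So for $a\neq0$ the Lie algebra is $\mathfrak{sl}_2$, and $V_a$ is irreducible.

For $a=0$, the map $e_1\mapsto e_1$, $e_2\mapsto-e_2$ anticommutes with $\varphi$ and preserves the filtration. Hence $U_0\otimes\Qb$ is induced from the characteristic subgroup $G_K$, where $K/\Q_p$ is the unramified quadratic extension. The restriction of $V_0\otimes\Qb$ to $G_K$ is $1\oplus\psi\oplus\psi^{-1}$, and the generator of $\Delta_K$ inverts $\psi$. The $(-1)$-eigenspace of this generator in $W_K$ is a line contained in $W_K^0$. The group $\Aut(G)$ preserves both eigenspaces, and acts on this line by a character $\lambda\colon\Aut(G)\to\Z_p^\times$. Thus $\log(\psi\circ\alpha)=\lambda(\alpha)\log\psi$. The Sen weights of a character depend linearly on its logarithm, so those of $V_0^\alpha$ are $0,\pm\lambda(\alpha)$.

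Since $V_a^\alpha$ is self-dual, its Sen polynomial has the form $t(t^2-\kappa_\alpha(a))$. The Sen polynomial varies analytically in families \cite{Sen2}. So $\kappa_\alpha$ is a rigid analytic function over $\Q_p$ on the open unit disc. The same theorem, applied to framed deformation rings, shows that $\kappa_\alpha(a)$ is continuous in $\alpha$. We have seen that $\kappa_\alpha(0)=\lambda(\alpha)^2$.

We claim that the closed set $\Sigma=\{\alpha:\kappa_\alpha(p)=\lambda(\alpha)^2\}$ is null. Let $\rho_0$ be the action of $G$ on $V_a$ for $a=p$, and let $A=\{\alpha:\rho_0\circ\alpha=\rho_0\}$. By Lemma \ref{linear}, $\lambda(A)$ is open in $\Z_p^\times$. For $\alpha\in A$ and any $\beta$, we have $\kappa_{\alpha\beta}(p)=\kappa_\beta(p)$. So the condition $\alpha\beta\in\Sigma$ allows at most two values of $\lambda(\alpha)$. Fubini's theorem proves the claim.

For $\alpha\notin\Sigma$, the function $\kappa_\alpha$ is nonconstant. Choose $a_0\neq0$ close to $0$ such that $\kappa_\alpha'(a_0)\neq0$ and $\kappa_\alpha(a_0)$ is the square of a unit. Then $\kappa_\alpha(p\Z_p\setminus\{0\})$ contains a neighborhood of $\kappa_\alpha(a_0)$, and hence contains $n^2$ for infinitely many integers $n>0$. If $\kappa_\alpha(a)=n^2$, then $V_a^\alpha$ has the distinct integer Sen weights $0,\pm n$, so it is Hodge-Tate. Different values of $n$ give non-isomorphic $V_a$.
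\end{proof}

\begin{rem}
Theorem \ref{D} shows that the Hodge-Tate version of Theorem \ref{C}(1) fails for almost every $\alpha$ when $k=\Q_p$ and $p$ is odd. We do not determine whether it fails for every $\alpha$, or for every $k$.
\end{rem}

\section{On the free products generated by conjugates of the field-theoretic subgroup}

To prove Theorem \ref{F}, we evaluate a word on one isotypic component of $W_K\otimes\Qb$. The component is chosen so that no variable can cancel against its inverse. For $\gamma\in\Aut(G)$ and a character $\theta$ of a finite quotient of $G$, put $\gamma\theta=\theta\circ\gamma^{-1}$.

\begin{lem}\label{move}
Given finitely many non-inner automorphisms $\gamma_i$ of $G$, there is a nontrivial irreducible $\Qb$-character $\theta$ of a finite quotient of $G$ such that $\gamma_i\theta\neq\theta$ for all $i$.
\end{lem}

\begin{proof}
By compactness, there is a characteristic open subgroup $G_L\neq G$ such that each $\gamma_i$ induces a non-inner automorphism of $\Delta_L$. Then no $\gamma_i$ acts on $W_L$ as an element $g\in\Delta_L$. Indeed, otherwise $\gamma_i(h)$ and $ghg^{-1}$ would act in the same way for all $h\in\Delta_L$, whereas $\Delta_L$ acts faithfully on $W_L$.

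Avoiding finitely many proper subspaces, choose $x\in\Hom(\Lambda_L,\Z_p)$ such that
\[
x\circ g\neq x\quad(1\neq g\in\Delta_L),\qquad x\circ\gamma_i\neq x\circ g\quad(\text{all $i$ and all }g\in\Delta_L).
\]
These inequalities persist modulo some $p^a$. Let $\zeta$ be a primitive $p^a$-th root of unity, and let $\psi=\zeta^x$, a character of $G_L$. By Mackey's criterion, $\theta=\operatorname{Ind}_{G_L}^G\psi$ is irreducible, and its degree is $[L:k]>1$. The character $\psi\circ\gamma_i$ occurs in the restriction of $\theta\circ\gamma_i$ to $G_L$, but not in that of $\theta$.
\end{proof}

The next lemma is an easy case of the theory of identities with constants in linear groups [cf.\ \cite{GM}].

\begin{lem}\label{matrix}
Let $y_1^{\epsilon_1}\cdots y_l^{\epsilon_l}$ be a reduced word, where $l\geq1$, each $\epsilon_j=\pm1$, and the $y_j$ are variables, not necessarily distinct. Let $m\geq2$ and $u_0,\dots,u_l\in\GL_m(\Qb)$. Then $u_0y_1^{\epsilon_1}u_1\cdots y_l^{\epsilon_l}u_l$ is nonconstant as the variables range over $\GL_m(\Qb)$.
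\end{lem}

\begin{proof}
For each variable, substitute $y=a_y\operatorname{diag}(t,t^{-1},1,\dots,1)\,b_y$, with $a_y,b_y\in\GL_m(\Qb)$. The terms of highest degree in $t$ of $y$ and $y^{-1}$ are $t\,a_yE_{11}b_y$ and $t\,b_y^{-1}E_{22}a_y^{-1}$, where the $E_{ii}$ are matrix units. So the coefficient of $t^l$ in the product is nonzero provided that one matrix entry is nonzero at each junction. For junctions $yuy'$, $yuy'^{-1}$, $y^{-1}uy'$, and $y^{-1}uy'^{-1}$, these entries are respectively
\[
(b_yua_{y'})_{11},\qquad(b_yub_{y'}^{-1})_{12},\qquad(a_y^{-1}ua_{y'})_{21},\qquad(a_y^{-1}ub_{y'}^{-1})_{22}.
\]
In the two middle cases $y\neq y'$, as the word is reduced. So each entry involves two independent matrices, and is a nonzero regular function on the irreducible variety of all tuples $(a_y,b_y)$. We can make all the entries nonzero at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
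(1) The solution set is closed, and it is empty if $w\in\Out(G)$. Otherwise, lift the constants to $\Aut(G)$ and write
\[
w=\gamma_0x_{i_1}^{\epsilon_1}\gamma_1\cdots x_{i_l}^{\epsilon_l}\gamma_l\qquad(\epsilon_j=\pm1)
\]
with $l\geq1$ minimal. Call $j$ \emph{critical} if $1\leq j<l$, $i_j=i_{j+1}$, and $\epsilon_j=-\epsilon_{j+1}$. By minimality, $\gamma_j$ is non-inner for critical $j$. We must show that the closed set $\Sigma\subset\Aut(G)^n$ on which $w$ takes inner values is null.

By compactness, it suffices to show that $\Sigma$ is null near each point $(\beta_i)$. The substitution $x_i\mapsto\beta_ix_i$ leaves each critical constant unchanged or conjugates it. So we may assume that the point is the identity.

Apply Lemma \ref{move} to the automorphisms $(\gamma_{j+1}\cdots\gamma_l)^{-1}\gamma_j(\gamma_{j+1}\cdots\gamma_l)$ for critical $j$. We obtain $\theta\neq1$ such that the characters $\theta_j=\gamma_j\cdots\gamma_l\,\theta$ satisfy
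\begin{equation}\label{crit}
\theta_j\neq\theta_{j+1}\quad\text{for all critical }j.
\end{equation}
Choose a characteristic open subgroup $G_K$ such that $\theta$ factors through $\Delta_K$. Let $A'\subset\Aut(G)$ be the open subgroup acting trivially on $\Delta_K$. Let $A\subset A'$ be the closed subgroup that also acts trivially on $W_K/W_K^0$. For $(\beta_i)\in(A')^n$, the substitution $x_i\mapsto\beta_ix_i$ does not change the $\theta_j$. By Fubini's theorem, to show that $\Sigma\cap(A')^n$ is null, it is enough to prove the following: any word satisfying \eqref{crit} takes inner values only on a null subset of $A^n$.

Let $\mathcal G$ be the algebraic group of $\Delta_K$-automorphisms of $W_K$ of the form $1+u$, with $u\in\Hom_{\Delta_K}(W_K,W_K^0)$. It is Zariski open in an affine space. By Lemma \ref{linear}, the image of $A\to\mathcal G(\Q_p)$ is a compact open subgroup. Hence every proper closed subvariety of $\mathcal G^n$ has null inverse image in $A^n$. The word defines a morphism $\mathcal G^n\to\GL(W_K)$, and inner automorphisms act through the finite group $\Delta_K$. So it suffices to show that this morphism is nonconstant.

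For an irreducible character $\vartheta\neq1$ of $\Delta_K$, write the $\vartheta$-isotypic component of $W_K\otimes\Qb$ as $S_\vartheta\otimes U_\vartheta$, where $S_\vartheta$ affords $\vartheta$ and $\dim U_\vartheta=d\,\vartheta(1)$. This component lies in $W_K^0\otimes\Qb$. Hence $\mathcal G(\Qb)$ surjects onto $\prod_{\vartheta\neq1}\GL(U_\vartheta)$. By Schur's lemma, each $\gamma\in\Aut(G)$ maps $S_\vartheta\otimes U_\vartheta$ to $S_{\gamma\vartheta}\otimes U_{\gamma\vartheta}$ by a tensor product of linear isomorphisms.

Choose bases of the spaces $U_\vartheta$. The restriction of $w(g_1,\dots,g_n)$ to $S_\theta\otimes U_\theta$ is then a fixed isomorphism tensored with
\[
u_0y_1^{\epsilon_1}u_1\cdots y_l^{\epsilon_l}u_l .
\]
Here the $u_j$ are constant, and $y_j$ is the component of $g_{i_j}$ in $\GL(U_{\theta_j})$. The matrices have size $d\,\theta(1)\geq2$, by the construction of $\theta$ in Lemma \ref{move}. Distinct pairs $(i_j,\theta_j)$ give independent variables, so \eqref{crit} says that $y_1^{\epsilon_1}\cdots y_l^{\epsilon_l}$ is reduced. Lemma \ref{matrix} now proves (1).

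(2) The group $\Aut(k)*F_n$ is countable. By (1), for almost every $(\alpha_i)$, the evaluation map $\Aut(k)*F_n\to\Out(G)$ is injective. In its source, the subgroups $x_i\Aut(k)x_i^{-1}$ generate their free product.

(3) By (2) with $n=2$, the closed subgroup normalizing $\Aut(k)\neq1$ has measure zero. Its coset space is thus an infinite, homogeneous, second countable profinite space. Such a space has no isolated points, so it has cardinality $2^{\aleph_0}$.
\end{proof}

\begin{rem}
The proof of (2) applies to every countable subgroup of $\Out(G_k)$, so no nontrivial countable subgroup is normal. In particular, the obstruction of \cite{K1} to a functorial group-theoretic reconstruction of the field-theoretic subgroup is present for every $k$ with $\Aut(k)\neq1$. Unlike the even-degree argument of \cite{K1}, our proofs give no formulas for the automorphisms in terms of generators of $G_k$.
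\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} R.~Bellovin and T.~Gee, \emph{$G$-valued local deformation rings and global lifts}, Algebra Number Theory \textbf{13} (2019); arXiv:1708.04885.

\bibitem{Be} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002).

\bibitem{BLZ} L.~Berger, H.~Li, and H.~J.~Zhu, \emph{Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. \textbf{329} (2004); arXiv:math/0310275.

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990.

\bibitem{DT} N.~Dunfield and W.~Thurston, \emph{Finite covers of random $3$-manifolds}, Invent. Math. \textbf{166} (2006).

\bibitem{GM} I.~Z.~Golubchik and A.~V.~Mikhalev, \emph{Generalized group identities in the classical groups}, Zap. Nauchn. Sem. LOMI \textbf{114} (1982).

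\bibitem{GL} F.~Grunewald and A.~Lubotzky, \emph{Linear representations of the automorphism group of a free group}, Geom. Funct. Anal. \textbf{18} (2009).

\bibitem{H1} Y.~Hoshi, \emph{A note on the geometricity of open homomorphisms between the absolute Galois groups of $p$-adic local fields}, Kodai Math. J. \textbf{36} (2013).

\bibitem{H2} Y.~Hoshi, \emph{Topics in the anabelian geometry of mixed-characteristic local fields}, Hiroshima Math. J. \textbf{49} (2019).

\bibitem{H3} Y.~Hoshi, \emph{Introduction to mono-anabelian geometry}, Publ. Math. Besan\c{c}on (2021).

\bibitem{H4} Y.~Hoshi, \emph{On intrinsic Hodge-Tate-ness of Galois representations of dimension two}, Kodai Math. J. \textbf{47} (2024), 99--111.

\bibitem{HN} Y.~Hoshi and Y.~Nishio, \emph{On the outer automorphism groups of the absolute Galois groups of mixed-characteristic local fields}, Res. Number Theory \textbf{8} (2022).

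\bibitem{JW} U.~Jannsen and K.~Wingberg, \emph{Die Struktur der absoluten Galoisgruppe $\mathfrak p$-adischer Zahlk\"orper}, Invent. Math. \textbf{70} (1982).

\bibitem{Ki1} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem{Ki2} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009).

\bibitem{K1} K.~Kondo, \emph{Anabelian aspects of the outer automorphism groups of the absolute Galois groups of mixed-characteristic local fields}, arXiv:2512.09231.

\bibitem{K2} K.~Kondo, \emph{Lubin-Tate representations over nontrivial finite Galois extensions of $\Q_p$ are not Aut-intrinsically Hodge-Tate}, arXiv:2605.25428.

\bibitem{La} M.~Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. \textbf{80} (1995).

\bibitem{Lz} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

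\bibitem{Mo} S.~Mochizuki, \emph{A version of the Grothendieck conjecture for $p$-adic local fields}, Internat. J. Math. \textbf{8} (1997).

\bibitem{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Ni} Y.~Nishio, \emph{On the outer automorphism groups of the absolute Galois groups of $2$-adic local fields}, arXiv:2512.05095.

\bibitem{PR} B.~Perrin-Riou, \emph{Repr\'esentations $p$-adiques ordinaires}, Ast\'erisque \textbf{223} (1994).

\bibitem{SW} W.~Sawin and M.~M.~Wood, \emph{Finite quotients of $3$-manifold groups}, Invent. Math. \textbf{237} (2024).

\bibitem{Sen1} S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. \textbf{62} (1980).

\bibitem{Sen2} S.~Sen, \emph{The analytic variation of $p$-adic Hodge structure}, Ann. of Math. \textbf{127} (1988).

\bibitem{S1} J.-P.~Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

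\bibitem{S2} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981).

\bibitem{S3} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\end{thebibliography}

\end{document}
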